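\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bbr{\mathbb R}
\def\bbc{\mathbb C}
\def\lam{\lambda}
\def\lv{{\boldsymbol\lambda}}
\def\mn{{\bf m}_0}
\def\Gam{\Gamma}
\def\Om{\Omega}
\def\om{\omega}
\def\ka{\kappa}
\def\vp{\varphi}
\def\vnm{V_{n,m}}
\def\gnm{G_{n,m}}
\def\cT{\mathcal T}
\def\cP{\mathcal P}
\def\frL{\mathfrak L}
\def\GT{\mathrm{GT}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The Kernel of the Composite Cosine Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The composite cosine transform of Ournycheva and Rubin takes functions on the
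Grassmann manifold $G_{n,m}$ to functions on the Stiefel manifold and depends on
an exponent $\lv\in\bbc^m$. These authors asked for which $\lv$ it is injective,
and gave the answer when $2m\le n$ and the defining integral converges. We solve
the problem for all $n>m$ and all $\lv\in\bbc^m$, and determine the kernel in
every case. In particular, the known sufficient condition for injectivity is not
necessary whenever $2m>n$. The results follow from an analog of the Funk--Hecke
formula which holds for all harmonics on $G_{n,m}$. Its multipliers are explicit
products indexed by Gelfand--Tsetlin patterns.
\end{abstract}

\maketitle

\section{Introduction}

Consider the $\lam$-cosine transform of an even function $f$ on the unit sphere
in $\bbr^n$,
\be\label{sphere}
(T^\lam f)(u)=\int_{S^{n-1}}f(v)\,|u\cdot v|^\lam\,dv .
\ee
Whether $T^\lam f$ determines $f$ can be read off from the Funk--Hecke formula:
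if $Y_k$ is a spherical harmonic of even degree $k$, then
\be\label{FH}
T^\lam Y_k=c_n\,(-1)^{k/2}\,
\frac{\Gam(\frac{\lam+1}2)\,\Gam(\frac{k-\lam}2)}
{\Gam(-\frac\lam2)\,\Gam(\frac{\lam+k+n}2)}\;Y_k .
\ee

The counterpart of (\ref{sphere}) on the Grassmann manifold $\gnm$, with a scalar
exponent, is now well understood. Goodey and Howard \cite{GH} discovered that it
can be non-injective for $\lam=1$. Its range was described by Alesker and
Bernstein \cite{AB} and by Alesker \cite{A}, and its eigenvalues were found by
Zhang \cite{Zh} and by \'Olafsson and Pasquale \cite{OP}. For the behavior at the
poles see \cite{AGS}, \cite{CO}, \cite{Go}, and for a survey see \cite{OPR}.

Ournycheva and Rubin \cite{OR1}, \cite{OR2} replaced the scalar exponent by a
vector $\lv=(\lam_1,\dots,\lam_m)$. Their {\it composite cosine transform} is
\be\label{T}
(T^\lv f)(u)=\int_{\gnm}f(\xi)\,(u'P_\xi u)^\lv\,d\xi .
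\ee
Here $u$ is an orthonormal $m$-frame in $\bbr^n$, $P_\xi$ is the orthogonal
projection onto $\xi$, and $(\cdot)^\lv$ is the composite power function. They
posed the problem of finding all $\lv\in\bbc^m$ for which $T^\lv$ is injective.
By \cite[Theorem 3.3]{OR1}, in the domain of absolute convergence the condition
\be\label{old}
\lam_j+m-j\ne0,2,4,\dots\qquad\text{for all }j=1,\dots,m
\ee
is sufficient, and it is also necessary if $2m\le n$. Necessity for $2m>n$ was
left open. The multiplier was computed in \cite{OR1} only for determinantally
homogeneous harmonics, which form a one-parameter family. Rubin \cite{Ru} later
extended the Fourier analysis of (\ref{T}) to frames with fewer than $m$ vectors.
To our knowledge, the injectivity problem has remained open, as has the
description of the kernel for vector exponents.

In this article we settle both questions for all $n>m$ and all $\lv\in\bbc^m$.
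When $2m>n$, one exceptional component of $\lv$ does not destroy injectivity. In
the domain of convergence it takes $2m-n+1$ components, which must be linked by
parity and order conditions. Outside this domain we treat the normalized analytic
continuation of $T^\lv$, where one more obstruction appears.

Our method is to remove one coordinate at a time. This writes the integral kernel
of (\ref{T}) in terms of $m$ operators between consecutive Grassmannians. A
functional equation computes each of them from the known eigenvalues of the scalar
transform. Equations of this type are familiar in the theory of symmetry breaking
operators; see Kobayashi and Speh \cite{KS} and, for general linear groups,
\cite{FW}, \cite{DF}. The resulting sum over Gelfand--Tsetlin patterns is
reminiscent of Okounkov's tableau formula for interpolation polynomials
\cite{Ok}, although that formula is not used. Section 2 collects the facts we
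need, and the theorems are stated in Section 3. Section 4 treats the analytic
continuation and the one-step operators. The proofs are completed in Section 5.

\section{Preliminaries}

\subsection{Notation}
We write $x'$ for the transpose of a real or complex matrix $x$, and
$\vnm=\{u\in\bbr^{n\times m}:u'u=I_m\}$ for the Stiefel manifold. The manifold of
$d$-dimensional subspaces of an $N$-dimensional Euclidean space is denoted by
$G_{N,d}$. Its rank is $\min(d,N-d)$, and it is a point if $d=0$ or $d=N$. All
invariant measures on compact spaces have mass one. Throughout,
$$n>m\ge1,\qquad r=\min(m,n-m).$$
We denote by $e_1,\dots,e_n$ the coordinate vectors, by $u_0=[e_1,\dots,e_m]$ the
coordinate frame, and by $\xi_0$ its span.

A partition is a sequence of integers $\mu_1\ge\mu_2\ge\dots\ge0$ with finitely
many nonzero terms, and $\cP_\rho$ is the set of partitions with
$\mu_{\rho+1}=0$. The inequality $\nu\le\mu$ and the maximum $\mu\vee\nu$ are
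understood componentwise. We write $\nu\prec\mu$ if
$\mu_i\ge\nu_i\ge\mu_{i+1}$ for all $i\ge1$. Finally, we put
$$c(i,l)=2l-i-1 .$$

\subsection{The composite power function}
Let $\Om$ be the cone of positive definite symmetric $m\times m$ matrices. Let
$\Delta_j(s)$ be the leading principal minors of $s\in\Om$, with $\Delta_0=1$.
Following the normalization of \cite{OR1}, we set
$$
s^\lv=\prod_{j=1}^m\Big(\frac{\Delta_j(s)}{\Delta_{j-1}(s)}\Big)^{\lam_j/2},
\qquad
\Gam_\Om(\lv+\mn)=\pi^{m(m-1)/4}\prod_{j=1}^m\Gam\Big(\frac{\lam_j+m-j+1}2\Big),
$$
where $\mn=(m,\dots,m)$. Let $T_m$ be the group of upper triangular matrices with
positive diagonal. Then
\be\label{tri}
(t'st)^\lv=s^\lv\prod_j t_{jj}^{\lam_j},\qquad t\in T_m .
\ee
Every $x\in\bbr^{n\times m}$ of rank $m$ is uniquely written as $x=ut$ with
$u\in\vnm$ and $t\in T_m$. In these coordinates,
\be\label{sph}
dx=\mathrm{const}\cdot\prod_jt_{jj}^{n-j}\,dt\,du,
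\ee
where $dt$ is the Lebesgue measure; see \cite[Lemma 2.2]{OR1}.

We use two more facts from \cite[Theorem 3.2, Lemma 4.1]{OR1}. First, $T^\lv$ is
a bounded operator from $L^1(\gnm)$ to $L^1(\vnm)$ for $\lv$ in the domain of
absolute convergence
$$\frL=\{\lv\in\bbc^m:\ \mathrm{Re}\,\lam_j>j-m-1\ \text{ for all }j\}.$$
Second, the normalized zeta distribution
\be\label{zeta}
\phi\mapsto\frac1{\Gam_\Om(\lv+\mn)}\int_{\bbr^{m\times m}}(y'y)^\lv\,\phi(y)\,dy,
\qquad\lv\in\frL,
\ee
extends to an entire function of $\lv$.

\subsection{Harmonics on Grassmann manifolds}
Let $\rho=\min(d,N-d)$. There is an orthogonal decomposition
$$L^2(G_{N,d})=\bigoplus_{\mu\in\cP_\rho}H_\mu(G_{N,d})$$
into pairwise inequivalent irreducible $O(N)$-modules, where $H_\mu$ has highest
weight $2\mu$; see \cite{St}, \cite{Gr}. (If $N=2\rho$ and $\mu_\rho>0$, then
$H_\mu$ is the sum of two $SO(N)$-modules with highest weights
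$(2\mu_1,\dots,2\mu_{\rho-1},\pm2\mu_\rho)$.) We denote by $\Pi_\mu$ the
projection onto $H_\mu$. It is defined on distributions too.

Take orthonormal vectors $p_1,\tilde p_1,\dots,p_\rho,\tilde p_\rho$, and let
$w_j$ be the $N\times j$ matrix with columns $p_h+\sqrt{-1}\,\tilde p_h$,
$h\le j$. Then $H_\mu$ is generated by the nonzero highest weight vector
\be\label{hw}
h_\mu(\xi)=\prod_{j=1}^\rho\det(w_j'P_\xi w_j)^{\mu_j-\mu_{j+1}} .
\ee
It follows that $H_\mu$ is closed under complex conjugation. Since $w_j'w_j=0$,
the map $\xi\mapsto\xi^\perp$ identifies $H_\mu(G_{N,d})$ with
$H_\mu(G_{N,N-d})$. By the classical branching rule \cite[Section 8.1]{GW}, the
$O(N-1)$-module $H_\nu(G_{N-1,d-1})$ can occur in $H_\mu(G_{N,d})$ only if
$\nu\prec\mu$.

For $\xi,\zeta\in G_{N,d}$ let $[\xi|\zeta]=\det(w'P_\xi w)^{1/2}$, where $w$ is
an orthonormal basis of $\zeta$. This function is symmetric, and
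$[\xi|\zeta]=[\xi^\perp|\zeta^\perp]$. It equals $1$ if $G_{N,d}$ is a point.

\begin{theorem}[{\cite[Theorem 4.3, Proposition 5.1]{Zh}, \cite{OP}}]\label{Zh}
For $z\ge0$, the operator with integral kernel $[\xi|\zeta]^z$ acts on
$H_\mu(G_{N,d})$ as multiplication by
\be\label{eta}
\eta^{N,d}_\mu(z)=\eta_0^{N,d}(z)\prod_{i\ge1}\prod_{l=1}^{\mu_i}
\frac{z-c(i,l)}{z+N+c(i,l)},\qquad\text{where}\quad\eta_0^{N,d}(z)>0 .
\ee
\end{theorem}

The cited papers assume $2d\le N$. The other case follows by taking orthogonal
complements.

\section{Main results}

We introduce the normalized transform
$$\cT^\lv=T^\lv/\Gam_\Om(\lv+\mn).$$
By Lemma \ref{cont} below, it extends to an entire family of operators, which act
on smooth functions and on distributions. For $\lv\in\frL$ it is a nonzero
multiple of $T^\lv$. In \cite{OR1} the transform is written for functions $f(v)$
on $\vnm$, with $vv'$ in place of $P_\xi$. It then depends only on the right
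$O(m)$-average of $f$, so nothing is lost by working on $\gnm$.

\begin{definition}\label{chain}
Let $\lv\in\bbc^m$, and let $m\ge j_1>j_2>\dots>j_t\ge1$ be integers. They form
an {\it upper chain} of length $t$ if the numbers
$$b_h=\tfrac12(\lam_{j_h}+m-j_h-h+1),\qquad h=1,\dots,t,$$
are integers and $0\le b_1\le\dots\le b_t$. They form a {\it lower chain} of
length $t$ if the numbers
$$a_h=\tfrac12(j_h+h-n-\lam_{j_h}),\qquad h=1,\dots,t,$$
are integers and $a_1\ge\dots\ge a_t\ge1$. The {\it height} of the chain is $b_t$
or $a_t$, respectively.
\end{definition}

Thus, along an upper chain, the number $\lam_j+m-j$ starts from one of the values
$0,2,4,\dots$ and increases by an odd integer at each step.

\begin{theorem}\label{main}
Let $n>m\ge1$ and $\lv\in\bbc^m$. The operator $\cT^\lv$ is injective on
$C^\infty(\gnm)$, on $L^1(\gnm)$, or on distributions, if and only if both of the
following conditions hold:

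{\rm(i)} there is no upper chain of length $m-r+1=\max(1,2m-n+1)$;

{\rm(ii)} $\lam_j+n-j+1\ne0,-2,-4,\dots$ for all $j=1,\dots,m$.

\noindent In particular, for $\lv\in\frL$, the transform $T^\lv$ is injective on
$L^1(\gnm)$ if and only if {\rm(i)} holds.
\end{theorem}

If $2m\le n$, then (i) is the condition (\ref{old}), and for $\lv\in\frL$ we
recover the criterion of \cite{OR1}. If $2m>n$, then (\ref{old}) is not
necessary. Indeed, it excludes a union of hyperplanes, whereas (i) excludes only
a locally finite union of affine subspaces of codimension $2m-n+1\ge2$.

\begin{example}
Let $\lv\in\frL$. On $G_{m+1,m}$, the transform $T^\lv$ is non-injective exactly
when all $\lam_j$ are even integers and $\lam_1\ge\dots\ge\lam_m\ge0$. On
$G_{5,3}$, it is non-injective exactly when one of
$$(\lam_3,\lam_2),\qquad(\lam_3,\lam_1+1),\qquad(\lam_2+1,\lam_1+1)$$
is a nondecreasing pair of nonnegative even integers.
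\end{example}

Next we describe the kernel. For $1\le i\le r+1$, let $\alpha_i$ be the largest
height of a lower chain of length $i$, and put $\alpha_i=0$ if there is no such
chain. For $1\le i\le r$, let $\beta_i$ be the smallest height of an upper chain
of length $m+1-i$, and put $\beta_i=\infty$ if there is no such chain. Set
$$S(\lv)=\{\ka\in\cP_r:\ \alpha_i\le\ka_i\le\beta_i\ \text{ for }i=1,\dots,r\}$$
if $\alpha_{r+1}=0$, and $S(\lv)=\emptyset$ otherwise.

\begin{theorem}\label{ker}
Let $n>m\ge1$ and $\lv\in\bbc^m$. The operator $\cT^\lv$ is injective on
$H_\ka(\gnm)$ if $\ka\in S(\lv)$, and vanishes on it otherwise. A distribution
$f$ on $\gnm$ satisfies $\cT^\lv f=0$ if and only if $\Pi_\ka f=0$ for all
$\ka\in S(\lv)$.
\end{theorem}

For $\lv\in\frL$ all $\alpha_i$ vanish. The kernel of $T^\lv$ is then the closed
span of those $H_\ka$ for which $\ka_i>\beta_i$ for some $i\le r$.

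Both theorems come from a generalization of (\ref{FH}). For $\ka\in\cP_r$, let
$\GT(\ka)$ be the finite set of {\it patterns}
$$\om=(\ka^1,\dots,\ka^{m+1}),\qquad
\ka=\ka^1\succ\ka^2\succ\dots\succ\ka^{m+1}=0 .$$
For $\nu\prec\mu$ we define an entire function of $z$ by
\be\label{q}
q_N(\mu,\nu;z)=\frac1{\Gam(\frac{z+N}2+\mu_1)}\prod_{i\ge1}\Bigg[
\prod_{l=\nu_i+1}^{\mu_i}\frac{z-c(i,l)}2
\prod_{l=\mu_{i+1}+1}^{\nu_i}\frac{z+N+c(i+1,l)}2\Bigg],
\ee
and we put
$$q_\om(\lv)=\prod_{j=1}^mq_{n-j+1}(\ka^j,\ka^{j+1};\lam_j).$$

\begin{theorem}\label{mult}
Let $\ka\in\cP_r$. There are $O(n)$-equivariant maps
$W_\om:H_\ka(\gnm)\to C^\infty(\vnm)$, $\om\in\GT(\ka)$, independent of $\lv$,
such that
\be\label{FHnew}
\cT^\lv f=\sum_{\om\in\GT(\ka)}q_\om(\lv)\,W_\om f,
\qquad f\in H_\ka(\gnm),\quad\lv\in\bbc^m .
\ee
Each $W_\om$ is a nonzero multiple of an isometry into $L^2(\vnm)$, and the ranges
of distinct $W_\om$ are orthogonal.
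\end{theorem}

The maps $W_\om$ are constructed in (\ref{Y}) and (\ref{W}). If $2m\le n$, $k$ is
even, and $\ka_1=\dots=\ka_m=k/2$, then there is only one pattern. In this case
$q_\om(\lv)\Gam_\Om(\lv+\mn)$ is, up to a constant, the multiplier of
\cite[Corollary 5.3]{OR1}.

We give two consequences. The first shows that the normalization of $\cT^\lv$
creates no hypersurface of zeros.

\begin{corollary}\label{zero}
The operator $\cT^\lv$ is zero if and only if there is a lower chain of length
$r+1$. The set of such $\lv$ is empty if $2m\le n$, and has codimension
$r+1\ge2$ otherwise.
\end{corollary}

The second concerns the operators of \cite{Ru}. For $1\le k\le m$ and
$\lv\in\bbc^k$, let $\cT^\lv_{m,k}f$ be the analytic continuation of
$$\prod_{j=1}^k\Gam\Big(\frac{\lam_j+m-j+1}2\Big)^{-1}
\int_{\gnm}f(\xi)\,(u'P_\xi u)^\lv\,d\xi,\qquad u\in V_{n,k}.$$

\begin{corollary}\label{pair}
The operator $\cT^\lv_{m,k}$ is injective if and only if $k\ge r$, condition
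{\rm(ii)} holds for $j\le k$, and $\lv$ has no upper chain of length $k-r+1$.
Here upper chains are defined with $k$ in place of $m$.
\end{corollary}

\section{Analytic continuation and the one-step operators}

\subsection{Analytic continuation}
The following is a variant of the zeta integral argument of \cite{OR1}, \cite{Ru}.

\begin{lemma}\label{cont}
The family $\cT^\lv$ extends to an entire family of continuous
$O(n)$-equivariant operators $C^\infty(\gnm)\to C^\infty(\vnm)$. These operators
extend continuously to distributions and commute with the projections onto
isotypic components.
\end{lemma}

\begin{proof}
For $\lv\in\frL$ put $k_\lv(u)=(u'P_{\xi_0}u)^\lv/\Gam_\Om(\lv+\mn)$. Then
$$(\cT^\lv f)(gu_0)=\int_{O(n)}f(g\gamma^{-1}\xi_0)\,k_\lv(\gamma u_0)\,d\gamma,
\qquad g\in O(n).$$
This is a convolution on a compact group. It therefore suffices to continue
$k_\lv$ to an entire family of distributions on $\vnm$.

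Fix $\chi\in C_c^\infty(T_m)$ with $\int\chi\,dt=1$. Given
$\psi\in C^\infty(\vnm)$, set
$$\phi_\lv(ut)=\psi(u)\,\chi(t)\prod_jt_{jj}^{\,j-n-\lam_j}.$$
Extended by zero, this is a test function on $\bbr^{n\times m}$ which depends
holomorphically on $\lv\in\bbc^m$. Let $y$ be the upper $m\times m$ block of
$x\in\bbr^{n\times m}$, so that $x'P_{\xi_0}x=y'y$. By (\ref{tri}) and
(\ref{sph}),
$$\int_{\vnm}k_\lv\,\psi\,du=\frac{\mathrm{const}}{\Gam_\Om(\lv+\mn)}
\int_{\bbr^{n\times m}}(y'y)^\lv\,\phi_\lv(x)\,dx .$$
After integration over the last $n-m$ rows of $x$, the right side is the entire
distribution (\ref{zeta}) applied to an entire family of test functions.
\end{proof}

\subsection{The basic functional equation}
Let $1\le d\le N$. Fix a unit vector $e\in\bbr^N$ with stabilizer $O(N-1)$, and
realize $G_{N-1,d-1}$ in $E=e^\perp$. Almost every $\xi\in G_{N,d}$ satisfies
$P_\xi e\ne0$. For such $\xi$, the subspace $\xi\cap E$ is the orthogonal
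complement of $P_\xi e$ in $\xi$, whence
$$P_{\xi\cap E}=P_\xi-|P_\xi e|^{-2}P_\xi ee'P_\xi .$$
Taking the Schur complement, we obtain
\be\label{schur}
\det\big([e,w]'P_\xi[e,w]\big)=|P_\xi e|^2\,\det(w'P_{\xi\cap E}\,w)
\ee
for every complex matrix $w$ with $N$ rows.

For $z\ge0$ we define the {\it one-step operator}
$$(A^z\vp)(\xi)=|P_\xi e|^z\,\vp(\xi\cap E).$$
By $O(N-1)$-equivariance, the map $\xi\mapsto\xi\cap E$ takes the invariant
measure of $G_{N,d}$ to that of $G_{N-1,d-1}$. Hence $A^z$ is bounded from
$L^2(G_{N-1,d-1})$ to $L^2(G_{N,d})$.

In the rest of this section, $\mu$ labels harmonics on $G_{N,d}$ and $\nu$ labels
harmonics on $G_{N-1,d-1}$. We define
$J_{\mu\nu}:H_\nu(G_{N-1,d-1})\to H_\mu(G_{N,d})$ by
\be\label{J}
(J_{\mu\nu}\vp,f)=\int_{G_{N-1,d-1}}\vp(\zeta)\,
\overline{f(\zeta\oplus\bbr e)}\,d\zeta,\qquad f\in H_\mu(G_{N,d}).
\ee
This map commutes with $O(N-1)$. By Schur's lemma it is a multiple of an isometry,
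and for fixed $\mu$ the ranges of $J_{\mu\nu}$ with distinct $\nu$ are orthogonal.
By the branching rule, $J_{\mu\nu}=0$ unless $\nu\prec\mu$.

\begin{lemma}\label{fe}
For $z\ge0$ and $\vp\in H_\nu(G_{N-1,d-1})$,
\be\label{feq}
\eta_\nu^{N-1,d-1}(z)\;\Pi_\mu A^z\vp=\eta_\mu^{N,d}(z)\;J_{\mu\nu}\vp .
\ee
\end{lemma}

\begin{proof}
By (\ref{schur}), $[\xi|\zeta\oplus\bbr e]=|P_\xi e|\,[\xi\cap E|\zeta]$ for
$\zeta\in G_{N-1,d-1}$. Let $f\in H_\mu(G_{N,d})$ and consider
$$\int_{G_{N,d}}\int_{G_{N-1,d-1}}[\xi|\zeta\oplus\bbr e]^z\,
\vp(\zeta)\,\overline{f(\xi)}\,d\zeta\,d\xi .$$
If we integrate first in $\zeta$, Theorem \ref{Zh} gives
$\eta_\nu^{N-1,d-1}(z)\,(A^z\vp,f)$. If we integrate first in $\xi$, it gives
$\eta^{N,d}_\mu(z)\,(J_{\mu\nu}\vp,f)$.
\end{proof}

\begin{corollary}\label{step}
If $z>0$ is not an integer and $\vp\in L^2(G_{N-1,d-1})$, then
\be\label{stepeq}
\Pi_\mu A^z\vp=\frac{\Gam(\frac N2)\,\Gam(\frac{z+d}2)}{\Gam(\frac d2)}
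\sum_{\nu\prec\mu}q_N(\mu,\nu;z)\,J_{\mu\nu}\Pi_\nu\vp .
\ee
\end{corollary}

\begin{proof}
For such $z$, no eigenvalue (\ref{eta}) vanishes. By (\ref{feq}), it remains to
compute $\eta_\mu^{N,d}/\eta_\nu^{N-1,d-1}$ for $\nu\prec\mu$. The case
$\mu=\nu=0$ of (\ref{feq}) reduces to a beta integral:
$$\frac{\eta_0^{N,d}(z)}{\eta_0^{N-1,d-1}(z)}=\int_{G_{N,d}}|P_\xi e|^z\,d\xi
=\frac{\Gam(\frac N2)\,\Gam(\frac{z+d}2)}{\Gam(\frac d2)\,\Gam(\frac{z+N}2)} .$$
Since $c(i,l)-1=c(i+1,l)$, the remaining factors in the quotient are
$$\prod_{i\ge1}\Bigg[\prod_{l=\nu_i+1}^{\mu_i}\frac{z-c(i,l)}2\;
\prod_{l=1}^{\nu_i}\frac{z+N+c(i+1,l)}2\;
\prod_{l=1}^{\mu_i}\frac2{z+N+c(i,l)}\Bigg].$$
The last product with index $i+1$ cancels the terms $l\le\mu_{i+1}$ of the middle
product with index $i$. The last product with $i=1$ equals
$\Gam(\frac{z+N}2)/\Gam(\frac{z+N}2+\mu_1)$. This gives (\ref{q}).
\end{proof}

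\subsection{Non-vanishing of the branching maps}
The norms of the maps $J_{\mu\nu}$ are closely related to connection coefficients
of multivariate Jacobi polynomials; cf. \cite{Ra}, \cite{RV}. We only need to know
that they are nonzero, and this can be deduced from Lemma \ref{fe} itself.

\begin{lemma}\label{nonzero}
If $\nu\prec\mu$, then $J_{\mu\nu}$ is injective.
\end{lemma}

\begin{proof}
Since $H_\nu$ is irreducible, it suffices to show that $J_{\mu\nu}\ne0$. We argue
by induction on $N$, for all $d$ simultaneously. If $d=N$, then both Grassmannians
are points and $J_{00}=1$. This covers $N=1$.

Let $d<N$ and $\rho=\min(d,N-d)$. The orthogonal complement of
$\zeta\oplus\bbr e$ in $\bbr^N$ is the orthogonal complement of $\zeta$ in $E$. By
(\ref{J}), it therefore suffices to find a function in $H_\mu(G_{N,N-d})$ whose
restriction to
$$G_{N-1,N-d}=\{\xi\in G_{N,N-d}:\ \xi\subset E\}$$
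has a nonzero component in $H_\nu(G_{N-1,N-d})$.

We take the function $h_\mu$ from (\ref{hw}) with $\tilde p_1=e$. If
$\xi\subset E$, then $P_\xi e=0$, so the first column of each $w_j$ may be
replaced by $p_1$. The other columns lie in the complexification of
$F=E\cap p_1^\perp$. Applying (\ref{schur}) in the space $E$, with $p_1$ in place
of $e$, we get
$$h_\mu(\xi)=|P_\xi p_1|^{2\mu_1}\,h_{\bar\mu}(\xi\cap F),
\qquad\bar\mu=(\mu_2,\mu_3,\dots),$$
for almost all $\xi\subset E$. Here $h_{\bar\mu}\ne0$ is the function (\ref{hw})
built from $p_2,\tilde p_2,\dots,p_\rho,\tilde p_\rho$. It is defined on the
Grassmannian $G_{N-2,N-d-1}$ of $F$, whose rank is $\rho-1$.

Thus the restriction of $h_\mu$ is $A^{2\mu_1}h_{\bar\mu}$, where $A^z$ now
corresponds to the parameters $(N-1,N-d)$. Lemma \ref{fe} for these parameters
reads
$$\eta_{\bar\mu}^{N-2,N-d-1}(2\mu_1)\;\Pi_\nu A^{2\mu_1}h_{\bar\mu}
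=\eta_\nu^{N-1,N-d}(2\mu_1)\;J_{\nu\bar\mu}h_{\bar\mu}.$$
The relation $\nu\prec\mu$ implies $\bar\mu\prec\nu$, so
$J_{\nu\bar\mu}h_{\bar\mu}\ne0$ by the induction hypothesis. For $l\le\nu_i$ we
have $c(i,l)\le2\nu_1-2<2\mu_1$, so $\eta_\nu^{N-1,N-d}(2\mu_1)\ne0$ by
(\ref{eta}). Hence $\Pi_\nu A^{2\mu_1}h_{\bar\mu}\ne0$, as required.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{mult}}
For $j=1,\dots,m+1$, let $G^j$ be the Grassmannian of $(m-j+1)$-dimensional
subspaces of $\mathrm{span}(e_j,\dots,e_n)$. Thus $G^1=\gnm$ and $G^{m+1}$ is a
point. Denote by $A_j^z$ and $J^j_{\mu\nu}$ the operators of Section 4 that act
from $G^{j+1}$ to $G^j$, with $e=e_j$, $N=n-j+1$, and $d=m-j+1$.

In a pattern $\om\in\GT(\ka)$, the number of nonzero parts of $\ka^j$ is at least
that of $\ka^{j+1}$ and exceeds it by at most one. Therefore
\be\label{len}
\ka^j\in\cP_r\cap\cP_{m-j+1},
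\ee
so that $\ka^j$ labels a space of harmonics on $G^j$. We define
\be\label{Y}
Y_\om=J^1_{\ka^1\ka^2}\,J^2_{\ka^2\ka^3}\cdots J^m_{\ka^m\ka^{m+1}}\,1
\ \in\ H_\ka(\gnm).
\ee
By Lemma \ref{nonzero}, $Y_\om\ne0$. By equivariance, $Y_\om$ is fixed by the
stabilizer $O(n-m)$ of $u_0$. Moreover, distinct patterns give orthogonal vectors.
Indeed, if two patterns first differ in the term $\ka^{j+1}$, then the two maps
$J^j$ have orthogonal ranges, and the common maps $J^1,\dots,J^{j-1}$ preserve
orthogonality.

Put $C=\pi^{-m(m-1)/4}\prod_{j=1}^m\Gam(\frac{n-j+1}2)/\Gam(\frac{m-j+1}2)$ and
\be\label{W}
(W_\om f)(gu_0)=C\int_{\gnm}f(g\xi)\,Y_\om(\xi)\,d\xi,\qquad g\in O(n).
\ee
This defines an equivariant map from $H_\ka$ to $C^\infty(\vnm)$. The Schur
orthogonality relations give
$$(W_\om f,W_{\tilde\om}\tilde f)
=\frac{C^2}{\dim H_\ka}\,(f,\tilde f)\,(Y_\om,Y_{\tilde\om}),$$
which proves the last assertion of the theorem.

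Now let all $\lam_j$ be positive and non-integral, and set
$K_\lv(\xi)=(u_0'P_\xi u_0)^\lv$. Applying (\ref{schur}) to each leading minor, we
find that
$$K_\lv(\xi)=|P_\xi e_1|^{\lam_1}\,K_{(\lam_2,\dots,\lam_m)}(\xi\cap e_1^\perp),$$
where the last factor is the analogous function on $G^2$. By iteration,
$$K_\lv=A_1^{\lam_1}A_2^{\lam_2}\cdots A_m^{\lam_m}1 .$$
Using Corollary \ref{step} $m$ times, we obtain
$$\Pi_\ka K_\lv=C\,\Gam_\Om(\lv+\mn)\sum_{\om\in\GT(\ka)}q_\om(\lv)\,Y_\om .$$
For $f\in H_\ka$, since $H_\ka$ is closed under conjugation,
$$(T^\lv f)(gu_0)=\int_{\gnm}f(g\xi)\,K_\lv(\xi)\,d\xi
=\int_{\gnm}f(g\xi)\,(\Pi_\ka K_\lv)(\xi)\,d\xi .$$
This proves (\ref{FHnew}) on a nonempty open subset of $\bbr^m$. Both sides of
(\ref{FHnew}) are entire in $\lv$, so it holds on $\bbc^m$. \qed

\subsection{Proof of Theorem \ref{ker}}
Fix $\lv\in\bbc^m$ and $\ka\in\cP_r$. By Theorem \ref{mult}, $\cT^\lv$ is
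injective on $H_\ka$ if $q_\om(\lv)\ne0$ for some $\om\in\GT(\ka)$, and it
vanishes on $H_\ka$ otherwise. We shall show that such a pattern exists if and
only if $\ka\in S(\lv)$. This will give the first assertion. The second one then
follows from Lemma \ref{cont}, because a distribution is zero if and only if all
its isotypic components are zero.

\smallskip
{\it Step 1. The zeros of one factor.} Put
$$x_{j,i}=\tfrac12(\lam_j+i+1),\qquad y_{j,i}=\tfrac12(i+j-n-\lam_j).$$
In this proof, intervals denote sets of {\it integers}, and the $0$-th part of any
partition is $+\infty$. Let $(\mu,\nu)=(\ka^j,\ka^{j+1})$ be consecutive terms of
a pattern. By (\ref{q}), $q_{n-j+1}(\mu,\nu;\lam_j)=0$ if and only if, for some
$i\ge1$,
\be\label{alt}
x_{j,i}\in(\nu_i,\mu_i]\qquad\text{or}\qquad y_{j,i}\in(\mu_i,\nu_{i-1}] .
\ee
The second alternative with $i=1$ accounts for the poles of the gamma function.

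Call the index $j$ {\it negative} if $\lam_j+m-j$ is a negative integer. By
(\ref{len}), the first alternative forces $i\le m-j+1$, and then
$$\lam_j+m-j=2(x_{j,i}-1)+(m-j+1-i)\ge0 .$$
The second alternative forces $i\le r+1\le n-m+1$, and then
\be\label{neg}
\lam_j+m-j=i-(n-m)-2y_{j,i}\le-1 .
\ee
So the first alternative can occur only if $j$ is not negative, and the second
only if $j$ is negative.

\smallskip
{\it Step 2. Two monotone maps.} For arbitrary partitions $\mu$ and $\nu$ define
\begin{align*}
(D_j\mu)_i&=\begin{cases}
x_{j,i}&\text{if $j$ is not negative and }x_{j,i}\in(\mu_{i+1},\mu_i],\\
\mu_{i+1}&\text{otherwise},\end{cases}\\
(U_j\nu)_i&=\begin{cases}
y_{j,i}&\text{if $j$ is negative and }y_{j,i}\in(\nu_i,\nu_{i-1}],\\
\nu_i&\text{otherwise}.\end{cases}
\end{align*}
These are partitions, with $D_j\mu\prec\mu$ and $\nu\prec U_j\nu$. For an integer
$l\ge1$ we have
\begin{align}
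(D_j\mu)_i\ge l&\iff\mu_{i+1}\ge l,\ \text{ or $j$ is not negative and }
x_{j,i}\in[l,\mu_i];\label{D}\\
(U_j\nu)_i\ge l&\iff\nu_i\ge l,\ \text{ or $j$ is negative and }
y_{j,i}\in[l,\nu_{i-1}].\label{U}
\end{align}
Hence both maps preserve the order $\le$ and the operation $\vee$.

The inequalities $D_j\mu\le\nu$ and $U_j\nu\le\mu$ together imply $\nu\prec\mu$.
For consecutive terms of a pattern, by Step 1, they say exactly that neither
alternative in (\ref{alt}) occurs. Consequently, a sequence of partitions
$\ka=\ka^1,\ka^2,\dots,\ka^{m+1}=0$ is a pattern $\om$ with $q_\om(\lv)\ne0$ if
and only if
\be\label{adm}
D_j\ka^j\le\ka^{j+1}\quad\text{and}\quad U_j\ka^{j+1}\le\ka^j,
\qquad j=1,\dots,m .
\ee

We shall also need the inequalities
\be\label{key}
D_jU_j\nu\le\nu,\qquad U_jD_j\mu\le\mu\vee U_j0 .
\ee
If $j$ is not negative, then $U_j$ is the identity and they are clear. If $j$ is
negative, then $D_j$ deletes the first part. In this case
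$(D_jU_j\nu)_i=(U_j\nu)_{i+1}\le\nu_i$. Further,
$(U_jD_j\mu)_i\le(D_j\mu)_{i-1}=\mu_i$ for $i\ge2$, while
$(U_jD_j\mu)_1=\max(\mu_2,(U_j0)_1)$. This proves (\ref{key}).

\smallskip
{\it Step 3. The smallest solution of (\ref{adm}).} Define
$$\sigma^1=\ka,\quad\sigma^{j+1}=D_j\sigma^j;\qquad
\tau^{m+1}=0,\quad\tau^j=U_j\tau^{j+1}.$$
We claim that (\ref{adm}) has a solution if and only if
\be\label{crit}
\sigma^{m+1}=0\qquad\text{and}\qquad\tau^1\le\ka .
\ee
By monotonicity, any solution satisfies $\sigma^j\le\ka^j$ and $\tau^j\le\ka^j$
for all $j$, so (\ref{crit}) is necessary. Conversely, assume (\ref{crit}) and put
$\ka^j=\sigma^j\vee\tau^j$. Then $\ka^1=\ka$ and $\ka^{m+1}=0$. By (\ref{key}) and
the inequality $U_j0\le\tau^j$,
$$D_j\ka^j=\sigma^{j+1}\vee D_jU_j\tau^{j+1}\le\ka^{j+1},\qquad
U_j\ka^{j+1}=U_jD_j\sigma^j\vee\tau^j\le\ka^j .$$
The claim follows.

\smallskip
{\it Step 4. Passage to chains.} The partition $\sigma^{m+1}$ is nonzero if and
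only if $\sigma^{m+1}_1\ge1$. We expand this inequality by applying (\ref{D}) for
$j=m,m-1,\dots,1$, starting from $i=l=1$. At each step, the first option increases
$i$ by one and keeps $l$. The second option keeps $i$ and replaces $l$ by an
integer $x_{j,i}\ge l$.

Suppose that the second option is used at the steps $j_1>\dots>j_t$. At the step
$j_h$ we have $i=m-j_h-h+2$, so that $x_{j_h,i}=b_h+1$. The requirements on these
numbers say precisely that $j_1,\dots,j_t$ is an upper chain. Its indices are
automatically not negative, because $\lam_{j_h}+m-j_h=2b_h+h-1\ge0$. The final
inequality is $\ka_{m+1-t}\ge b_t+1$. (If $t=0$, it is $\ka_{m+1}\ge1$, which is
false.) Since $\ka\in\cP_r$, we conclude that
$$\sigma^{m+1}=0\iff\ka_i\le\beta_i\ \text{ for }i=1,\dots,r .$$

Next, let $1\le t\le r+1$ and $l\ge1$. We expand the inequality $\tau^1_t\ge l$ by
applying (\ref{U}) for $j=1,2,\dots$, starting from $i=t$. The first option keeps
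$i$ and $l$. The second option decreases $i$ by one and replaces $l$ by an integer
$y_{j,i}\ge l$. As $\tau^{m+1}=0$, we arrive at a true inequality if and only if
$i$ reaches $0$. Thus $\tau_t^1\ge l$ means that there are negative indices
$j_t<\dots<j_1$ for which the numbers $y_{j_h,h}=a_h$ are integers and
$l\le a_t\le\dots\le a_1$. By (\ref{neg}), the indices of a lower chain of length
at most $r+1$ are automatically negative. Hence
$$\tau^1_t=\alpha_t,\qquad t=1,\dots,r+1 .$$
Since $\tau^1$ is a partition and $\ka_{r+1}=0$, the condition $\tau^1\le\ka$
means that $\alpha_{r+1}=0$ and $\alpha_i\le\ka_i$ for $i\le r$. Therefore
(\ref{crit}) is equivalent to $\ka\in S(\lv)$. \qed

\subsection{Proof of Theorem \ref{main}}
The spaces $H_\ka$ consist of smooth functions. By Theorem \ref{ker}, injectivity
on any of the three spaces is therefore equivalent to $S(\lv)=\cP_r$. This holds
if and only if all $\alpha_i$ are zero and all $\beta_i$ are infinite. An initial
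segment of a chain is a chain of the same kind. So the condition is that there be
no upper chain of length $m+1-r$ and no lower chain of length one. The first
requirement is (i). The second says that none of the numbers
$\frac12(j+1-n-\lam_j)$ is a positive integer, which is (ii). For $\lv\in\frL$ we
have $\mathrm{Re}\,(\lam_j+n-j+1)>n-m>0$, so (ii) is automatic. \qed

\subsection{Proof of Corollaries \ref{zero} and \ref{pair}}
If $\alpha_{r+1}>0$, then $S(\lv)$ is empty and $\cT^\lv=0$. Suppose that
$\alpha_{r+1}=0$, and let $i\le r$. A lower chain of length $i$ consists of
negative indices, while an upper chain of length $m+1-i$ contains none. There are
only $m$ indices, so these two chains cannot coexist. Thus $\alpha_i=0$ or
$\beta_i=\infty$, and the partition $\tau^1=(\alpha_1,\dots,\alpha_r)$ belongs to
$S(\lv)$. Hence $\cT^\lv\ne0$. Finally, a lower chain of length $r+1$ restricts
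$r+1$ components of $\lv$ to discrete sets. Such a chain exists for some $\lv$ if
and only if $r<m$, that is, $2m>n$. This proves Corollary \ref{zero}.

For Corollary \ref{pair}, put $\tilde\lv=(\lam_1,\dots,\lam_k,0,\dots,0)\in\bbc^m$.
The function $\cT^{\tilde\lv}f$ depends only on the first $k$ columns of the frame
and equals $\cT^\lv_{m,k}f$ up to a nonzero constant factor. We apply Theorem
\ref{main} to $\tilde\lv$. Condition (ii) is automatic for $j>k$. The indices
$m,m-1,\dots,k+1$ form an upper chain of length $m-k$ with all $b_h=0$, so (i)
fails if $k<r$.

Let $k\ge r$, and consider an upper chain for $\tilde\lv$ of length $m-r+1$. For
$h=m-k+h'$ with $h'\ge1$ we have $j_h\le m-h+1\le k$ and
$$b_h=\tfrac12(\lam_{j_h}+k-j_h-h'+1).$$
Hence its last $k-r+1$ terms form an upper chain for $\lv$, defined with $k$ in
place of $m$. Conversely, any such chain for $\lv$, preceded by
$m,m-1,\dots,k+1$, is an upper chain for $\tilde\lv$ of length $m-r+1$. \qed

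\begin{thebibliography}{OPR}

\bibitem[A]{A} S. Alesker, \textit{The $\alpha$-cosine transform and intertwining
integrals on real Grassmannians}, Geometric Aspects of Functional Analysis,
Lecture Notes in Math. 2050, Springer, 2012, 1--21.

\bibitem[AB]{AB} S. Alesker and J. Bernstein, \textit{Range characterization of
the cosine transform on higher Grassmannians}, Adv. Math. \textbf{184} (2004),
367--379.

\bibitem[AGS]{AGS} S. Alesker, D. Gourevitch, and S. Sahi, \textit{On an analytic
description of the $\alpha$-cosine transform on real Grassmannians},
arXiv:1409.4882.

\bibitem[CO]{CO} A. Cross and G. \'Olafsson, \textit{Partial cosine-Funk
transforms at poles of the $\mathrm{Cos}^\lambda$ transform on Grassmann
manifolds}, arXiv:1411.4089.

\bibitem[DF]{DF} J. Ditlevsen and J. Frahm, \textit{Construction and analysis of
symmetry breaking operators for the pair $(GL(n+1,\bbr),GL(n,\bbr))$},
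arXiv:2403.14267.

\bibitem[FW]{FW} J. Frahm and C. Weiske, \textit{Symmetry breaking operators for
line bundles over real projective spaces}, arXiv:1712.06344.

\bibitem[GH]{GH} P. Goodey and R. Howard, \textit{Processes of flats induced by
higher-dimensional processes}, Adv. Math. \textbf{80} (1990), 92--109.

\bibitem[GW]{GW} R. Goodman and N. R. Wallach, \textit{Symmetry, representations,
and invariants}, Graduate Texts in Math. 255, Springer, 2009.

\bibitem[Go]{Go} D. Gourevitch, \textit{Composition series for degenerate
principal series of $GL(n)$}, arXiv:1510.05255.

\bibitem[Gr]{Gr} E. L. Grinberg, \textit{Radon transforms on higher
Grassmannians}, J. Differential Geom. \textbf{24} (1986), 53--68.

\bibitem[KS]{KS} T. Kobayashi and B. Speh, \textit{Symmetry breaking for
representations of rank one orthogonal groups}, Mem. Amer. Math. Soc.
\textbf{238} (2015).

\bibitem[Ok]{Ok} A. Okounkov, \textit{(Shifted) Macdonald polynomials:
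$q$-integral representation and combinatorial formula}, Compositio Math.
\textbf{112} (1998), 147--182.

\bibitem[OP]{OP} G. \'Olafsson and A. Pasquale, \textit{The $\mathrm{Cos}^\lambda$
and $\mathrm{Sin}^\lambda$ transforms as intertwining operators between
generalized principal series representations of $SL(n+1,\mathbb K)$}, Adv. Math.
\textbf{229} (2012), 267--293.

\bibitem[OPR]{OPR} G. \'Olafsson, A. Pasquale, and B. Rubin, \textit{Analytic and
group-theoretic aspects of the cosine transform}, arXiv:1209.1822.

\bibitem[OR1]{OR1} E. Ournycheva and B. Rubin, \textit{Composite cosine
transforms}, Mathematika \textbf{52} (2005), 53--68; arXiv:math/0607224.

\bibitem[OR2]{OR2} E. Ournycheva and B. Rubin, \textit{The composite cosine
transform on the Stiefel manifold and generalized zeta integrals}, Contemp. Math.
\textbf{405} (2006), 111--133; arXiv:math/0501020.

\bibitem[Ra]{Ra} E. M. Rains, \textit{$BC_n$-symmetric polynomials}, Transform.
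Groups \textbf{10} (2005), 63--132.

\bibitem[RV]{RV} M. R\"osler and M. Voit, \textit{Sonine formulas and intertwining
operators in Dunkl theory}, arXiv:1902.02821.

\bibitem[Ru]{Ru} B. Rubin, \textit{Funk, cosine, and sine transforms on Stiefel
and Grassmann manifolds}, J. Geom. Anal. \textbf{23} (2013), 1441--1497.

\bibitem[St]{St} R. S. Strichartz, \textit{The explicit Fourier decomposition of
$L^2(SO(n)/SO(n-m))$}, Canad. J. Math. \textbf{27} (1975), 294--310.

\bibitem[Zh]{Zh} G. Zhang, \textit{Radon, cosine and sine transforms on
Grassmannian manifolds}, Int. Math. Res. Not. (2009), 1743--1772; updated version
arXiv:0810.5257.

\end{thebibliography}

\end{document}
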